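# Wiener–Hopf factorization for the β-family of Lévy processes by counting roots of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov showed that for a Lévy process in the β-family the roots of $q+\Psi(i\zeta)$ are real and simple, the Wiener–Hopf factors are infinite products over these roots, and the supremum at an exponential time has a density given by a series of exponentials. The existing proofs rest on representation theorems for entire functions or for self-maps of a half-plane. We give a proof that needs none of them. It counts the roots of a polynomial and then takes two limits, by dominated and by monotone convergence. The argument applies to every meromorphic Lévy process. For the β-family we also obtain all of Kuznetsov's asymptotic formulas for the roots from a single equation.

## 1. Introduction

Problems about extrema and first passage of a Lévy process are usually solved in terms of its Wiener–Hopf factors. For processes with two-sided jumps of infinite activity these factors are seldom explicit. The β-family of Kuznetsov [4] is one of the main exceptions, and our purpose is to give an elementary proof of the main result about it, Theorems 10 and 11 of [4].

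All processes below start from zero and have a Lévy density $\nu$ with $\int x^2\nu(x)\,dx<\infty$. Thus $\mathbb E[e^{-zX_t}]=e^{tL(z)}$ for $z\in i\mathbb R$, where

$$
L(z)=\tfrac12\sigma^2z^2-\mu z+\int_{\mathbb R}(e^{-zx}-1+zx)\,\nu(x)\,dx. \tag{1}
$$

The characteristic exponent is $\Psi(z)=-L(-iz)$, so the equation $q+\Psi(i\zeta)=0$ reads $L(\zeta)=q$.

We fix $q>0$ and an independent exponential time $\tau$ of rate $q$. Let $S_\tau$ and $I_\tau$ be the supremum and infimum of $X$ on $[0,\tau]$, with characteristic functions $\phi_q^+$ and $\phi_q^-$. The classical Wiener–Hopf theorem [10, Section 45] states that for $z\in\mathbb R$

$$
\frac{q}{q+\Psi(z)}=\phi_q^+(z)\phi_q^-(z),\qquad 
\phi_q^\pm(z)=\exp\int_{\{\pm x>0\}}(e^{izx}-1)\,\Lambda(dx), \tag{2}
$$

where $\Lambda$ is a measure on $\mathbb R\setminus\{0\}$ that integrates $\min(1,|x|)$. By uniqueness of the Lévy–Khintchine representation [10, Theorem 8.1], the function $q/(q+\Psi)$ determines $\Lambda$. We use nothing else from fluctuation theory.

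When $L$ is meromorphic, real roots of $L=q$ are easy to find. The difficulty is to show that there are no other roots, and that the product over roots and poles misses no factor. There are three earlier approaches.

- The proof in [4] combines Hadamard's theorem, asymptotics of the roots and asymptotics of infinite products. The density of $S_\tau$ is then found by residues.
- The shortest proof known to us is in [5]; see also [6]. It applies Krein's product theorem [8, p. 220] and Chebotarev's partial fraction theorem [2, p. 197] for meromorphic self-maps of the half-plane, each in both directions. It also needs the infinite divisibility of mixtures of exponential laws.
- Rogers [9] and Kwaśnicki [7] treat all completely monotone jumps, using integral representations of functions in a half-plane.

The idea of the present proof is to write the product as an integral over the set $\{t\in\mathbb R:L(t)>q\}$; see (7). For rational $L$ this formula is the factorization of a polynomial. It passes to the limit by dominated convergence, with no need to follow individual roots. The limiting formula excludes nonreal roots, gives the infinite product and exhibits $\Lambda$, all at once. The law of $S_\tau$ follows because the partial fraction coefficients of the partial products are monotone.

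Several ingredients are borrowed. Dividing the exponent by $z$ goes back to [9], and (7) is a case of the exponential representation in [7, Theorem 3.3], which is proved there with the Poisson integral. The rational case and approximation by it are standard; see [3, Section 3]. Steutel [11] used the interlacing of zeros and poles of finite mixtures to prove infinite divisibility. Our contribution is the observation that the two elementary limits replace all the representation theorems above.

Section 2 treats rational exponents, and Section 3 takes the two limits. Section 4 specializes to the β-family and derives the asymptotics of the roots, on which nothing else depends.

## 2. A hyperexponential process

For real $t\ne0$ put

$$
e_t(x)=e^{tx}\mathbf 1_{\{tx<0\}},\qquad k(t,z)=\frac{z}{|t|(t-z)}.
$$

The kernel $k$ has two properties. First, direct integration gives

$$
k(t,z)=\int_{\mathbb R}(e^{-zx}-1)\,e_t(x)\,dx,\qquad z\in i\mathbb R. \tag{3}
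$$

Second, $k(t,z)=\operatorname{sgn}(t)\,\partial_t\log(1-z/t)$. So if $J$ is an interval whose endpoints $r,p$ have the same sign and satisfy $0<|r|<|p|\le\infty$, then

$$
\exp\int_Jk(t,z)\,dt=\frac{1-z/p}{1-z/r},\qquad z\notin\mathbb R. \tag{4}
$$

Let $P\subset\mathbb R\setminus\{0\}$ be finite, and let $\nu=\sum_{p\in P}w_p|p|^3e_p$ with $w_p>0$. Then (1) becomes

$$
L(z)=\tfrac12\sigma^2z^2-\mu z+\sum_{p\in P}\frac{w_pz^2}{1-z/p}. \tag{5}
$$

The function $h(t)=(L(t)-q)/t$ has a pole at each point of $P\cup\{0\}$. At every other real point,

$$
h'(t)=\tfrac12\sigma^2+\frac q{t^2}+\sum_{p\in P}\frac{w_p}{(1-t/p)^2}>0. \tag{6}
$$

**Proposition 1.** *Assume that $P$ is finite and $\sigma>0$. Let $E=\{t\in\mathbb R\setminus P:L(t)>q\}$. Then*

$$
1-\frac{L(z)}q=\exp\Big(-\int_Ek(t,z)\,dt\Big),\qquad z\notin\mathbb R. \tag{7}
$$

*Proof.* The set $P\cup\{0\}$ cuts the real line into $|P|+2$ open intervals. On each of them $h$ is increasing and is unbounded at both ends, so it has exactly one zero $r$. The polynomial $(1-L(z)/q)\prod_p(1-z/p)$ has degree at most $|P|+2$, vanishes at these $|P|+2$ points and equals $1$ at the origin. Hence

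$$
1-\frac{L(z)}q=\frac{\prod_r(1-z/r)}{\prod_p(1-z/p)}.
$$

Within each interval, $L(t)-q=th(t)$ is positive exactly between $r$ and the endpoint farther from the origin. These endpoints run once through $P\cup\{\pm\infty\}$, so (4) gives (7). ∎

## 3. A meromorphic process

We keep the notation of Section 2, but now allow any $\sigma\ge0$ and take $P=\{p_n:n\ne0\}$, where

$$
\dots<p_{-2}<p_{-1}<p_0=0<p_1<p_2<\dots,\qquad p_n\to\pm\infty\ \text{ as } n\to\pm\infty .
$$

We assume that $\int x^2\nu(x)\,dx=2\sum_pw_p$ is finite. These are the meromorphic processes of [6]. Fubini's theorem gives (5) on $i\mathbb R$. The series converges locally uniformly in $\mathbb C\setminus P$, so it extends $L$ to a meromorphic function, and (6) still holds.

**Theorem 2.** *Formula (7) holds for this process. The solutions of $L(z)=q$ are real and simple, and they can be labelled $r_n$, $n\neq0$, so that*

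$$
\dots<p_{-2}<r_{-2}<p_{-1}<r_{-1}<0<r_1<p_1<r_2<p_2<\dots \tag{8}
$$

*Moreover,*

$$
\frac q{q-L(z)}=\prod_{n\ne0}\frac{1-z/p_n}{1-z/r_n}, \tag{9}
$$

*and the product converges absolutely and uniformly on compact sets containing no $r_n$.*

*Proof.* Proposition 1 applies to

$$
L_N(z)=\Big(\frac{\sigma^2}2+\frac1N\Big)z^2-\mu z+\sum_{p\in P,\ |p|\le N}\frac{w_pz^2}{1-z/p}
$$

and its set $E_N=\{L_N>q\}$. Since $L_N\to L$ pointwise off $P$, we have $\mathbf 1_{E_N}(t)\to\mathbf 1_E(t)$ outside the countable set of poles and roots of $L-q$.

On $(p_{-1},p_1)$ we have $L_N(t)\le L(t)+t^2$, and $L(0)=0<q$. So there is an interval $(-\eta,\eta)$ that meets neither $E$ nor any $E_N$. For nonreal $z$ the function $k(\cdot,z)$ is integrable outside this interval. Dominated convergence now proves (7).

The right-hand side of (7) does not vanish, so all roots are real. By (6), $h$ increases from $-\infty$ to $+\infty$ with positive derivative on each $(p_n,p_{n+1})$, and so has exactly one zero there, which is simple. This proves (8), and shows that $E$ is the union of the intervals with endpoints $r_n$ and $p_n$. Thus (4) turns (7) into (9) for nonreal $z$.

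Finally, as in [5],

$$
\frac{1-z/p_n}{1-z/r_n}-1=\frac{z}{1-z/r_n}\Big(\frac1{r_n}-\frac1{p_n}\Big),
\qquad \sum_{n\ne0}\Big|\frac1{r_n}-\frac1{p_n}\Big|=\int_E\frac{dt}{t^2}\le\frac2\eta .
$$

This gives the stated convergence, and (9) extends to real $z$ by continuity. ∎

**Theorem 3.** *For real $z$,*

$$
\phi_q^+(z)=\prod_{n\le-1}\frac{1+iz/p_n}{1+iz/r_n},\qquad
\phi_q^-(z)=\prod_{n\ge1}\frac{1+iz/p_n}{1+iz/r_n}. \tag{10}
$$

*The law of $S_\tau$ consists of a mass $d_0$ at zero and the density $\sum_{j\le-1}d_j|r_j|e^{r_jx}$ on $x>0$, where*

$$
d_0=\prod_{n\le-1}\frac{r_n}{p_n}\ge0,\qquad 
d_j=\Big(1-\frac{r_j}{p_j}\Big)\prod_{n\le-1,\ n\ne j}\frac{1-r_j/p_n}{1-r_j/r_n}>0. \tag{11}
$$

*Proof.* Put $\ell(x)=\int_Ee_t(x)\,dt$. Then $\int|x|\ell(x)\,dx=\int_Et^{-2}dt<\infty$, so (7), (3) and Fubini's theorem give

$$
\frac q{q+\Psi(z)}=\exp\int_Ek(t,-iz)\,dt=\exp\int_{\mathbb R}(e^{izx}-1)\,\ell(x)\,dx .
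$$

Hence $\Lambda(dx)=\ell(x)\,dx$ in (2). Negative $t$ contribute only to $x>0$, and positive $t$ only to $x<0$. Therefore

$$
\phi_q^\pm(z)=\exp\int_{E\cap\{\pm t<0\}}k(t,-iz)\,dt,
$$

which is (10) by (4).

Let $d_{0,N}$ and $d_{j,N}$ be the expressions (11) with the products restricted to $n\ge-N$. Ordinary partial fractions give

$$
\prod_{n=-N}^{-1}\frac{1+iz/p_n}{1+iz/r_n}=d_{0,N}+\sum_{j=-N}^{-1}\frac{d_{j,N}}{1+iz/r_j}. \tag{12}
$$

By (8), $d_{0,N}$ is positive and decreases with $N$. Also by (8), every factor of $d_{j,N}$ is positive, and the factors with $n<j$ exceed $1$. So $d_{j,N}$ increases to $d_j$.

Taking $z=0$ in (12), we get $d_0+\sum_jd_j=1$ by monotone convergence. Since $|1+iz/r_j|\ge1$ for real $z$, the terms of the sum in (12) are dominated by $d_j$. Letting $N\to\infty$ gives

$$
\phi_q^+(z)=d_0+\sum_{j\le-1}\frac{d_j}{1+iz/r_j}.
$$

This is the characteristic function of the stated law. ∎

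Formulas (10) also provide the meromorphic continuations of $\phi_q^\pm$. The law of $I_\tau$ is obtained by applying the theorem to $-X$.

## 4. The β-family of Lévy processes

A process in the β-family has arbitrary $\mu\in\mathbb R$ and $\sigma\ge0$, and Lévy density

$$
\nu(x)=c_1\frac{e^{-\alpha_1\beta_1x}}{(1-e^{-\beta_1x})^{\lambda_1}}\mathbf 1_{\{x>0\}}
+c_2\frac{e^{\alpha_2\beta_2x}}{(1-e^{\beta_2x})^{\lambda_2}}\mathbf 1_{\{x<0\}},
$$

where $\alpha_i,\beta_i,c_i>0$ and $0<\lambda_i<3$. For $c_i=0$ see the remark at the end of this section.

The binomial series of $(1-y)^{-\lambda}$ has positive coefficients, and $\int x^2\nu(x)\,dx<\infty$. So Section 3 applies, with

$$
p_n=\beta_2(\alpha_2+n-1),\qquad p_{-n}=-\beta_1(\alpha_1+n-1),\qquad n\ge1.
$$

Only the asymptotics of the roots require the closed form of $L$. It is Proposition 9 of [4], and we include a proof. With $\psi=\Gamma'/\Gamma$, put

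$$
b_\lambda(v)=\frac{\Gamma(v)\Gamma(1-\lambda)}{\Gamma(v+1-\lambda)}\quad(\lambda\ne1,2),\qquad b_1(v)=-\psi(v),\qquad b_2(v)=(v-1)\psi(v).
$$

**Proposition 4.** *We have*

$$
L(z)=\tfrac12\sigma^2z^2+\rho z-\gamma+\frac{c_1}{\beta_1}b_{\lambda_1}\Big(\alpha_1+\frac z{\beta_1}\Big)+\frac{c_2}{\beta_2}b_{\lambda_2}\Big(\alpha_2-\frac z{\beta_2}\Big), \tag{13}
$$

*where the real constants $\gamma$ and $\rho$ are determined by $L(0)=0$ and $L'(0)=-\mu$.*

*Proof.* For $\operatorname{Re}v>0$,

$$
b_\lambda''(v)=\int_0^\infty x^2e^{-vx}(1-e^{-x})^{-\lambda}\,dx .
$$

For $\lambda<1$ this is Euler's beta integral differentiated twice. It extends to $\lambda<3$, $\lambda\ne1,2$, by analyticity in $\lambda$. For $\lambda=1,2$ both sides equal $2\sum_{j\ge0}(j+1)^{\lambda-1}(j+v)^{-3}$, because $\psi'(v)=\sum_{j\ge0}(j+v)^{-2}$. Comparing with (1), the two sides of (13) have the same second derivative on $i\mathbb R$, and both are meromorphic. ∎

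We now state Theorems 10 and 11 of [4], in the notation used there. Below, $\varepsilon$ denotes a positive constant that may decrease from line to line.

**Theorem 5.** *Let $X$ belong to the β-family, and let $q>0$.*

*(i) The solutions of $q+\Psi(i\zeta)=0$ are real and simple. There is exactly one in each of the following intervals, and there are no others:*

$$
\zeta_0^-\in(p_{-1},0),\quad \zeta_0^+\in(0,p_1),\quad \zeta_n\in(p_n,p_{n+1}),\quad \zeta_{-n}\in(p_{-n-1},p_{-n}),\qquad n\ge1.
$$

*(ii) If $\sigma\ne0$, then as $n\to+\infty$*

$$
\begin{aligned}
\zeta_{n+1}&=\beta_2(n+\alpha_2)+\frac{2c_2}{\sigma^2\beta_2^2\Gamma(\lambda_2)}(n+\alpha_2)^{\lambda_2-3}+O(n^{\lambda_2-3-\varepsilon}),\\
\zeta_{-n-1}&=-\beta_1(n+\alpha_1)-\frac{2c_1}{\sigma^2\beta_1^2\Gamma(\lambda_1)}(n+\alpha_1)^{\lambda_1-3}+O(n^{\lambda_1-3-\varepsilon}).
\end{aligned}
$$

*(iii) If $\sigma=0$, then in each case of the table below, as $n\to+\infty$,*

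$$
\zeta_{n+\delta}=\beta_2(n+\alpha_2+\omega_0)+A(n+\alpha_2+\omega_0)^\lambda+O(n^{\lambda-\varepsilon}). \tag{14}
$$

*Here $\delta=1$ if $\omega_0>0$, or if $\omega_0=0$ and $A>0$. Otherwise $\delta=0$. The expansions of the negative roots follow by symmetry.*

| Row | Case | $\omega_0$ | $A$ | $\lambda$ |
|---|---|---|---|---|
| 1 | $\lambda_1,\lambda_2<2,\ \rho\ne0$ | $0$ | $\dfrac{c_2}{\rho\beta_2\Gamma(\lambda_2)}$ | $\lambda_2-2$ |
| 2 | $\lambda_1<2<\lambda_2$ | $2-\lambda_2$ | $-\dfrac{\sin(\pi\lambda_2)\beta_2^3\rho}{\pi c_2\Gamma(1-\lambda_2)}$ | $2-\lambda_2$ |
| 3 | $\lambda_1>2,\ \lambda_2<\lambda_1$ | $0$ | $\dfrac{c_2\beta_1^{\lambda_1}}{c_1\beta_2^{\lambda_1-1}\Gamma(1-\lambda_1)\Gamma(\lambda_2)}$ | $\lambda_2-\lambda_1$ |
| 4 | $2<\lambda_1<\lambda_2$ | $2-\lambda_2$ | $-\dfrac{\sin(\pi\lambda_2)c_1\beta_2^{\lambda_1+1}\Gamma(1-\lambda_1)}{\pi c_2\beta_1^{\lambda_1}\Gamma(1-\lambda_2)}$ | $\lambda_1-\lambda_2$ |
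| 5 | $2<\lambda_1=\lambda_2$ | $x_0$ | $-\dfrac{\rho\sin^2(\pi x_0)\beta_2^3\Gamma(\lambda_2)}{\pi^2c_2}$ | $2-\lambda_2$ |

*The number $x_0\in(-\frac12,\frac12]\setminus\{0\}$ is defined by*

$$
\cot(\pi x_0)=\frac1{\sin(\pi\lambda_2)}\bigg(\frac{c_1\beta_2^{\lambda_2}}{c_2\beta_1^{\lambda_1}}-\cos(\pi\lambda_2)\bigg).
$$

*(iv) The identity $q/(q+\Psi)=\phi_q^+\phi_q^-$ holds in the whole complex plane, with*

$$
\phi_q^-(z)=\frac1{1+iz/\zeta_0^+}\prod_{n\ge1}\frac{1+iz/p_n}{1+iz/\zeta_n},\qquad
\phi_q^+(z)=\frac1{1+iz/\zeta_0^-}\prod_{n\le-1}\frac{1+iz/p_n}{1+iz/\zeta_n}.
$$

*The products converge uniformly on compact sets containing no zero of $q+\Psi$.*

*(v) For $x>0$,*

$$
\frac d{dx}\mathbb P(S_\tau\le x)=-c_0^-\zeta_0^-e^{\zeta_0^-x}-\sum_{j\le-1}c_j^-\zeta_je^{\zeta_jx},
$$

*where*

$$
c_0^-=\prod_{n\le-1}\frac{1-\zeta_0^-/p_n}{1-\zeta_0^-/\zeta_n},\qquad
c_j^-=\frac{1-\zeta_j/p_j}{1-\zeta_j/\zeta_0^-}\prod_{n\le-1,\ n\ne j}\frac{1-\zeta_j/p_n}{1-\zeta_j/\zeta_n}.
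$$

For (ii) and (iii) we need to invert a cotangent.

**Lemma 6.** *Let $\theta_n\in(0,1)$ and $\lambda<0$. Assume one of the following.*

*(a) $\cot(\pi\theta_n)=Cn^{-\lambda}+O(n^{-\lambda-\varepsilon})$ with $C\ne0$. In this case put $\omega_0=0$ and $a=1/(\pi C)$.*

*(b) $\cot(\pi\theta_n)=\cot(\pi\omega_0)+Cn^\lambda+O(n^{\lambda-\varepsilon})$ with $0<|\omega_0|<1$. In this case put $a=-C\sin^2(\pi\omega_0)/\pi$.*

*Then $\theta_n=1-\delta+\omega_0+an^\lambda+O(n^{\lambda-\varepsilon})$. Here $\delta=1$ if $\omega_0>0$, or if $\omega_0=0$ and $a>0$. Otherwise $\delta=0$.*

*Proof.* In both cases $\theta_n\to1-\delta+\omega_0$. At this point, apply the first-order Taylor formula to the local inverse of $\tan(\pi\theta)$ in case (a), and of $\cot(\pi\theta)$ in case (b). The Taylor remainder is $O(n^{2\lambda})$. ∎

*Proof of Theorem 5.* Parts (i), (iv) and (v) are Theorems 2 and 3 with the labels $\zeta_0^\pm=r_{\pm1}$ and $\zeta_{\pm n}=r_{\pm(n+1)}$. Indeed, the $N$th partial products in (iv) and (10) differ by the factor $1+iz/\zeta_{\pm N}$, which tends to $1$ locally uniformly. For the same reason $c_0^-=d_{-1}$ and $c_j^-=d_{j-1}$.

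For (ii) and (iii) we start, as in [4], from the reflection formulas for $\Gamma$ and $\psi$. For noninteger $s>0$ they give

$$
b_{\lambda_2}(-s)=-\frac{\pi\,\Gamma(s+\lambda_2)}{\Gamma(\lambda_2)\Gamma(s+1)}\big(\cot(\pi s)+\kappa(s)\big).
$$

Here $\kappa(s)=\cot(\pi\lambda_2)$ if $\lambda_2\ne1,2$, and $\kappa(s)=\psi(s+1)/\pi$ otherwise. We also use the standard estimates $\Gamma(v+a)/\Gamma(v+b)=v^{a-b}(1+O(1/v))$ and $\psi(v)=O(\log v)$ as $v\to+\infty$ [1, 6.1.47 and 6.3.18].

By (i), $\zeta_{n+1}=\beta_2(\alpha_2+n+\theta_n)$ with $0<\theta_n<1$. Taking $s=n+\theta_n$ and using (13), we write $L(\zeta_{n+1})=q$ as

$$
\cot(\pi\theta_n)=-\kappa(n+\theta_n)+Kn^{1-\lambda_2}\big(1+O(1/n)\big)G_n,\qquad K=\frac{\beta_2\Gamma(\lambda_2)}{\pi c_2}, \tag{15}
$$

where

$$
G_n=\tfrac12\sigma^2\zeta_{n+1}^2+\rho\zeta_{n+1}-\gamma-q+\frac{c_1}{\beta_1}b_{\lambda_1}\Big(\alpha_1+\frac{\zeta_{n+1}}{\beta_1}\Big).
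$$

Put $D=c_1\beta_1^{-\lambda_1}\beta_2^{\lambda_1-1}\Gamma(1-\lambda_1)$ when $\lambda_1>2$. Since $\zeta_{n+1}=\beta_2n+O(1)$,

$$
G_n=\begin{cases}
\frac12\sigma^2\beta_2^2n^2+O(n^{2-\varepsilon}),&\sigma\ne0,\\
\rho\beta_2n+O(n^{1-\varepsilon}),&\sigma=0,\ \lambda_1<2,\\
Dn^{\lambda_1-1}+\rho\beta_2n+O(n^{\lambda_1-2}),&\sigma=0,\ \lambda_1>2.
\end{cases}
$$

The last term of (15) behaves in one of three ways.

- **It grows like a power of $n$.** It then absorbs $\kappa=O(\log n)$, and Lemma 6(a) applies. This happens for $\sigma\ne0$, with $C=\frac12K\sigma^2\beta_2^2$ and $\lambda=\lambda_2-3$. It also happens in row 1, with $C=K\rho\beta_2$, and in row 3, with $C=KD$.
- **It tends to zero.** This happens in rows 2 and 4, where $-\kappa=\cot(\pi(2-\lambda_2))$. Lemma 6(b) applies with $\omega_0=2-\lambda_2$, and with $C=K\rho\beta_2$ and $C=KD$ respectively.
- **It tends to a nonzero constant.** This happens in row 5, where it equals $KD+K\rho\beta_2n^{2-\lambda_2}+O(1/n)$. Since $KD-\cot(\pi\lambda_2)=\cot(\pi x_0)$ and $2-\lambda_2>-1$, Lemma 6(b) applies with $\omega_0=x_0$ and $C=K\rho\beta_2$.

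In each row $\lambda$ has the value shown in the table, and in all cases

$$
\zeta_{n+1}=\beta_2(n+1-\delta+\alpha_2+\omega_0)+\beta_2an^\lambda+O(n^{\lambda-\varepsilon}).
$$

We rename $n+1-\delta$ as $n$ and note that a bounded shift of $n$ changes $n^\lambda$ by $O(n^{\lambda-1})$. This gives (14) and the first formula in (ii), with $A=\beta_2a$. Substituting $C$ gives the stated constants; in rows 2 and 4 one uses $\Gamma(\lambda_2)\Gamma(1-\lambda_2)=\pi/\sin(\pi\lambda_2)$.

Finally, replacing $X$ by $-X$ exchanges the indices $1$ and $2$ and changes the signs of $\rho$ and of the roots. This gives the expansions of the negative roots. ∎

**Remark.** The conditions $c_1,c_2>0$, and $\rho\neq0$ in row 1, are implicit in [4]. In row 1 the constant $A$ is undefined when $\rho=0$. If some $c_i=0$, then one half-line contains no poles and, by (6), at most one root $r$, so (i) cannot hold as written. The proofs of (7) and of $\Lambda(dx)=\ell(x)\,dx$ still apply. They show that the corresponding Wiener–Hopf factor is $(1+iz/r)^{-1}$ if the root exists, and $1$ if it does not.

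## 5. Conclusion

The factorization for the β-family comes from inequality (6), which holds because the Lévy density is a sum of exponentials with positive coefficients. For a finite sum this inequality locates as many roots as the degree allows. Formula (7) carries that information to the infinite sum, and interlacing then gives the law of the supremum. Special functions are needed only to describe where the large roots lie between the poles.

## References

[1] M. Abramowitz and I. A. Stegun, eds. *Handbook of Mathematical Functions.* Dover, New York, 1970.

[2] N. G. Chebotarev and N. N. Meiman. The Routh–Hurwitz problem for polynomials and entire functions. *Trudy Mat. Inst. Steklov.* 26 (1949).

[3] M. Jeannin and M. Pistorius. A transform approach to compute prices and Greeks of barrier options driven by a class of Lévy processes. *Quant. Finance* 10 (2010), 629–644.

[4] A. Kuznetsov. Wiener–Hopf factorization and distribution of extrema for a family of Lévy processes. *Ann. Appl. Probab.* 20 (2010), 1801–1830.

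[5] A. Kuznetsov. Wiener–Hopf factorization for a family of Lévy processes related to theta functions. *J. Appl. Probab.* 47 (2010), 1023–1033.

[6] A. Kuznetsov, A. E. Kyprianou and J. C. Pardo. Meromorphic Lévy processes and their fluctuation identities. *Ann. Appl. Probab.* 22 (2012), 1101–1135.

[7] M. Kwaśnicki. Fluctuation theory for Lévy processes with completely monotone jumps. *Electron. J. Probab.* 24 (2019), 1–40.

[8] B. Ya. Levin. *Lectures on Entire Functions.* Amer. Math. Soc., Providence, 1996.

[9] L. C. G. Rogers. Wiener–Hopf factorization of diffusions and Lévy processes. *Proc. London Math. Soc.* (3) 47 (1983), 177–191.

[10] K. Sato. *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press, Cambridge, 1999.

[11] F. W. Steutel. Note on the infinite divisibility of exponential mixtures. *Ann. Math. Statist.* 38 (1967), 1303–1305.
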